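\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LP}{\mathcal{LP}^{+}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Iterated Tur\'an inequalities of all orders]{Iterated Tur\'an inequalities of all orders\\ in the Laguerre--P\'olya class}
\author{Claude}
\date{Autonomous unpublished manuscript}

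\begin{abstract}
In 2002, Craven and Csordas asked whether Laguerre--P\'olya functions with nonnegative coefficients satisfy the iterated Tur\'an inequalities of every order, and they proved those of order two. We show that every such function has a derivative which satisfies the inequalities of all orders at once. No differentiation is needed if the order of vanishing at the origin exceeds an absolute constant. We also prove the inequalities of order three for the whole class, and we apply both results to rising factorial series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Tur\'an operator} $\Lop$ acts on real sequences and on functions by
\[
(\Lop b)_k=b_k^2-b_{k-1}b_{k+1},\qquad (\Lop g)(x)=g(x)^2-g(x-1)g(x+1).
\]
A sequence $(b_k)_{k\ge0}$, extended by zeros, is \emph{infinitely log-concave} if all the iterates $\Lop^nb$, $n\ge0$, are nonnegative.

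Karp \cite{Ka} applied $\Lop$, in the variable $x$, to the rising factorial series
\[
f(x;z)=\sum_{k\ge0}a_k\,(x)_k\,\frac{z^k}{k!},\qquad (x)_k=x(x+1)\cdots(x+k-1).
\]
He conjectured that the coefficient of $z^n$ in $\Lop f$ has only negative zeros when $\sum_{k=0}^na_kz^k$ does, and Zweiman \cite{Zw} has proved this for positive $a_k$. The model for such results is the theorem of Br\"and\'en \cite{Br} that $\Lop$ preserves the coefficient sequences of polynomials with only negative zeros. That theorem can be applied repeatedly, so these sequences are infinitely log-concave.

One would like to iterate Karp's determinant in the same way. However, the values $f(x;z)$, $f(x+1;z),\dots$ arise as the successive \emph{derivatives} of an entire function with real zeros, and Br\"and\'en's theorem does not cover such sequences. For them the question of iteration is older than both results.

\begin{definition}
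The class $\LP$ consists of the entire functions
\begin{equation}\label{eq:LP}
\varphi(z)=Cz^\mu e^{\sigma z}\prod_i(1+y_iz),\qquad C>0,\quad \mu\in\mathbb Z_{\ge0},\quad \sigma,y_i\ge0,\quad \sum_iy_i<\infty .
\end{equation}
For $k\ge n\ge0$ we put $T_k^{(n)}(\varphi;x)=(\Lop^nb)_k$, where $b_j=\varphi^{(j)}(x)$.
\end{definition}

The sequences $\gamma_k=\varphi^{(k)}(0)$ with $\varphi\in\LP$ are the nonnegative multiplier sequences of P\'olya and Schur. The classical inequalities of Tur\'an and Laguerre say that $T_k^{(1)}\ge0$.

\begin{problem}[{Craven--Csordas \cite{CC}; see also \cite[Problem~8.1]{Br}}]\label{prob:CC}
Let $\varphi\in\LP$. Is $T_k^{(n)}(\varphi;x)\ge0$ for all $k\ge n$ and $x\ge0$?
\end{problem}

Craven and Csordas proved the case $n=2$. They treated $n=3$ at $x=0$ under the additional hypothesis $\gamma_0=\gamma_1=0$. All orders are known when $\sum\gamma_kz^k$ itself lies in $\LP$ \cite{Br}, and for certain P\'olya frequency sequences interpolated by polynomials \cite{BC}. More recently, infinite log-concavity was proved for several individual sequences, including the powers $(k^j)_{k\ge0}$ with $j\ne2$ \cite{XZZ} and the Taylor coefficients of the Riemann $\xi$-function \cite{LM}. We know of no published inequality of order $n\ge3$ that covers all of $\LP$.

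We prove that the answer to Problem~\ref{prob:CC} becomes affirmative after a number of differentiations which depends neither on $n$ nor on $x$.

\begin{theorem}\label{thm:main}
There is an absolute constant $d\in\mathbb N$ such that the following hold for every $\varphi\in\LP$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an integer $m=m(\varphi)\ge0$ such that $T_k^{(n)}(\varphi;x)\ge0$ for all $n\ge0$, $k\ge n+m$ and $x\ge0$.
\item Suppose that $R>0$ and that $\varphi$ has at least $d$ zeros in $[-R,0]$, counted with multiplicity. Let $k\ge n\ge0$ and $x\ge0$. Then $T_k^{(n)}(\varphi;x)\ge0$ whenever
\[
x\ge R\qquad\text{or}\qquad k-n>\frac{R\,\varphi'(R)}{\varphi(R)} .
\]
\item If $\varphi$ has a zero of order at least $d$ at the origin, then $T_k^{(n)}(\varphi;x)\ge0$ for all $k\ge n\ge0$ and $x\ge0$. Moreover, $(\varphi^{(k)}(0))_{k\ge0}$ is infinitely log-concave.
\end{enumerate}
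\end{theorem}

For the third iterate no restriction is needed.

\begin{theorem}\label{thm:three}
If $\varphi\in\LP$, then $T_k^{(3)}(\varphi;x)\ge0$ for all $k\ge3$ and $x\ge0$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:three} does not extend to order four, the integer $m$ in (a) must depend on $\varphi$, and the bound on $k-n$ in (b) is optimal up to an absolute factor; see Example~\ref{ex:four}. Our value of $d$ is effective but very large, and we do not determine the least one.
\end{remark}

For Karp's series we obtain the following. The hypothesis on $(a_k)$ holds for every finite P\'olya frequency sequence, which is the setting of \cite{Zw}. It also holds for $a_k=1/(c)_k$ with $c>0$, where $f$ is Kummer's function ${}_1F_1(x;c;z)$.

\begin{corollary}\label{cor:rising}
Suppose that $\sum a_kt^k/k!\in\LP$, and let $z>0$ be smaller than the radius of convergence of $\sum a_kt^k$. Then $\Lop^nf(x;z)\ge0$ for $n\le3$ and $x\ge n$. There is also a number $x_0$ such that $\Lop^nf(x;z)\ge0$ for all $n\ge0$ and all real $x\ge n+x_0$. If $a_0=\dots=a_{d-1}=0$, one can take $x_0=d$.
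\end{corollary}

By Theorem~\ref{thm:main}(c), the sequence $((x)_k\,a_k)_{k\ge0}$ is infinitely log-concave whenever $\sum a_kz^k\in\LP$ and $x>d$ is an integer. The limit $x\to\infty$ is Br\"and\'en's result on infinite log-concavity. The case $a_k=1/k!$ gives all but finitely many columns of Pascal's triangle, which were treated in \cite{BC}.

The proof of Theorem~\ref{thm:main} uses Br\"and\'en's theorem. It also uses the fact that strong log-concavity persists under $\Lop$ \cite{CC,MS}, and the plan of estimating the logarithmic ratios of the iterates until they become large, which Liu and Mao \cite{LM} followed for the $\xi$-function. For an arbitrary $\varphi\in\LP$ there is no asymptotic formula to start from. We replace it by a dichotomy with absolute constants: near a given index, either $(\gamma_k)$ is close to a Gaussian in a strong norm, or the factors $k!$ have negligible effect for as many iterations as are needed.

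\subsection*{Organization}
Section~\ref{sec:prelim} collects known results and reduces the positivity of all iterates to a local condition. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:three} proves Theorem~\ref{thm:three} by an independent argument and deduces Corollary~\ref{cor:rising}. Section~\ref{sec:remarks} discusses sharpness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Real zeros}
We use the following standard facts \cite[Ch.~VIII]{Le}. The set $\LP\cup\{0\}$ is the closure, under locally uniform convergence, of the real-rooted polynomials with nonnegative coefficients. It is closed under differentiation and under $\varphi(z)\mapsto\varphi(z+x)$ for $x\ge0$. If $\sum\gamma_kz^k/k!\in\LP$, then $(\gamma_k)$ and $(\gamma_k/k!)$ are log-concave, and the Jensen polynomials $\sum_k\binom Nk\gamma_kz^k$ lie in $\LP\cup\{0\}$. By Laguerre's theorem, $g\in\LP$ implies $\sum g(k)z^k/k!\in\LP$.

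\begin{lemma}[{Br\"and\'en \cite[\S3]{Br}}]\label{lem:branden}
If the polynomial $\sum a_kz^k$ lies in $\LP$, then so does $\sum(\Lop a)_kz^k$.
\end{lemma}

\begin{lemma}[{Brenti \cite[\S2.4]{Bre}}]\label{lem:brenti}
If the polynomial $\sum a_kx^k$ lies in $\LP$, then so does $\sum a_k(x)_k$.
\end{lemma}

\subsection{Toeplitz determinants and ratios}
For a sequence $b$ let $W_r=W_r(b)$ be the sequence whose $k$th term is $\det(b_{k+j-i})_{i,j=1}^r$. Thus $W_1=b$ and $W_2=\Lop b$. The Desnanot--Jacobi identity reads $\Lop W_r=W_{r-1}W_{r+1}$, with products taken termwise. It gives
\begin{equation}\label{eq:DJ}
\Lop^2b=b\,W_3,\qquad
(\Lop^3b)_k=(W_2)_k\Bigl[(W_3)_k^2+b_{k-1}b_{k+1}(W_4)_k\Bigr].
\end{equation}

If $b$ vanishes outside an interval $I$ of integers, so do all its iterates. We put $t_k(b)=b_{k-1}b_{k+1}/b_k^2$ when $b_k\ne0$, and $t_k(b)=0$ for $k\notin I$. Whenever the ratios $t_{k-1},t_k,t_{k+1}$ of $b$ are defined and less than $1$,
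\begin{equation}\label{eq:ratio}
(\Lop b)_k=b_k^2(1-t_k),\qquad t_k(\Lop b)=\frac{t_k^2(1-t_{k-1})(1-t_{k+1})}{(1-t_k)^2}.
\end{equation}

\subsection{Safe indices}
\begin{definition}
An index $k$ is \emph{safe} for a real sequence $b$ if there is $\nu\ge0$ such that
\[
(\Lop^nb)_k\ge0\quad(0\le n\le\nu)\qquad\text{and}\qquad
(\Lop^\nu b)_k^2\ge3\,(\Lop^\nu b)_{k-1}(\Lop^\nu b)_{k+1}.
\]
\end{definition}

Multiplying $b_k$ by $C\lambda^k$ with $C,\lambda>0$ changes neither the safe indices nor the signs of the iterates. If $b$ vanishes outside an interval, every index outside that interval is safe, with $\nu=0$. The next lemma is a local form of the criterion in \cite{CC,MS}.

\begin{lemma}\label{lem:patch}
Let $m\in\mathbb Z\cup\{-\infty\}$. Suppose that each $k\ge m$ either is safe for $b$ or satisfies $(\Lop^nb)_k\ge0$ for all $n\le k-m$. Then $(\Lop^nb)_k\ge0$ whenever $k\ge n+m$.
\end{lemma}

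\begin{proof}
We use induction on $n$. Only a safe index $k\ge n+m$ with $\nu<n$ needs an argument. Let $\nu\le j\le n-2$ and $c=\Lop^jb$, and suppose that $c_k^2\ge3c_{k-1}c_{k+1}$. By the induction hypothesis, $c_{k-2},\dots,c_{k+2}$ and $(\Lop c)_{k\pm1}$ are nonnegative. Since $(\Lop c)_k\ge\frac23c_k^2$, we get
\[
(\Lop c)_{k-1}(\Lop c)_{k+1}\le c_{k-1}^2c_{k+1}^2\le\tfrac19c_k^4\le\tfrac14(\Lop c)_k^2 .
\]
So the inequality with the factor $3$ passes from $\Lop^\nu b$ up to $\Lop^{n-1}b$, and it implies $(\Lop^nb)_k\ge0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section $\eta=10^{-20}$. We have not tried to optimize any constant.

\subsection{Nearly Gaussian sequences}
Let $v$ be a real sequence on a finite interval of integers, and let $(\Delta v)_k=v_{k+1}-v_k$. For $\rho>0$ put
\[
\|v\|_\rho=\sum_{j\ge0}\frac{\rho^j}{j!}\max|\Delta^jv|.
\]
Each maximum is over the points where $\Delta^jv$ is defined, and is $0$ if there are none. The discrete Leibniz rule gives $\|vw\|_\rho\le\|v\|_\rho\|w\|_\rho$. Restriction to a subinterval does not increase the norm, and $\max|v|\le\|v\|_\rho\le e^{2\rho}\max|v|$.

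Write $(\delta^2v)_k=v_{k+1}-2v_k+v_{k-1}$. The function $\rho\mapsto\|v\|_\rho$ is a polynomial with nonnegative coefficients, and its second derivative is $\|\delta^2v\|_\rho$. Taylor's formula therefore gives
\begin{equation}\label{eq:cauchy}
\|\delta^2v\|_{\rho'}\le\frac{2}{(\rho-\rho')^2}\,\|v\|_\rho\qquad(0<\rho'<\rho).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $I$ be an interval of $2K+1$ integers, $K\ge1$. Suppose that $b$ is positive on $I$ and that
\[
\log b_k=\ell(k)-\tfrac12uk^2+E_k\quad(k\in I),\qquad uK^2\ge500,\qquad \|E\|_{2K}\le\tfrac18uK^2,
\]
where $\ell$ is affine. Then $(\Lop^nb)_k>0$ whenever $k-n$ and $k+n$ lie in $I$, and the midpoint of $I$ is safe.
\end{lemma}

\begin{proof}
Put $U_n=2^nu$ and $\rho_n=(4/5)^nK$. As long as $\Lop^nb$ is positive, define $v_n$, on $I$ with $n+1$ points removed at each end, by
\[
-\delta^2\log\Lop^nb=U_n(1+v_n).
\]
We show by induction that $v_n$ is defined and $\|v_n\|_{\rho_n}\le\frac12$ for $0\le n\le K-1$. By \eqref{eq:cauchy}, $\|v_0\|_K\le\frac14$.

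Suppose that the claim holds up to $n$. Then $\Lop^{n+1}b=(\Lop^nb)^2\bigl(1-e^{-U_n(1+v_n)}\bigr)$ is positive on the domain of $v_n$. Write
\[
1-e^{-U_n(1+v_n)}=(1-e^{-U_n})(1+w_n),\qquad w_n=\frac{1-e^{-U_nv_n}}{e^{U_n}-1}.
\]
Submultiplicativity gives $\|w_n\|_{\rho_n}\le(e^{U_n/2}-1)/(e^{U_n}-1)\le\frac12$, and hence $\|\log(1+w_n)\|_{\rho_n}\le1$. Since
\[
v_{n+1}=v_n-\frac{\delta^2\log(1+w_n)}{2U_n},
\]
inequality \eqref{eq:cauchy} yields
\[
\|v_{n+1}\|_{\rho_{n+1}}\le\|v_n\|_{\rho_n}+\frac{25}{uK^2}\Bigl(\frac{25}{32}\Bigr)^n .
\]
These increments add up to at most $\frac1{20}\cdot\frac{32}7<\frac14$. This completes the induction and proves the positivity assertion. At the midpoint,
\[
-\delta^2\log\Lop^{K-1}b\ge2^{K-2}u\ge125\cdot2^K/K^2>\log3,
\]
so the midpoint is safe with $\nu=K-1$.
\end{proof}

\begin{lemma}\label{lem:polynorm}
Let $P$ be a real polynomial of degree at most $j$, where $j\ge1$, regarded as a sequence on $I=\{0,\dots,M\}$ with $M\ge1$. Then $\|P\|_M\le100^j\max_I|P|$.
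\end{lemma}

\begin{proof}
We may assume $\max_I|P|=1$. If $j\ge M$, then $\|P\|_M\le e^{2M}\le100^j$. Otherwise let $h=\lfloor M/j\rfloor\ge M/(2j)$. For complex $s$ within distance $2M$ of $[0,M]$, Lagrange interpolation at $0,h,\dots,jh$ gives
\[
|P(s)|\le\sum_{i=0}^j\frac{(3M)^j}{h^j\,i!\,(j-i)!}\le\frac{(12j)^j}{j!}\le33^j .
\]
By Cauchy's estimate, $|\Delta^iP|\le\max_{[0,M]}|P^{(i)}|\le i!\,(2M)^{-i}33^j$. Hence $\|P\|_M\le2\cdot33^j$.
\end{proof}

\subsection{The first derivatives of a polynomial}
The next lemma shows that the first derivatives at the origin are nearly Gaussian when no single zero dominates.

\begin{lemma}\label{lem:initial}
Let $\prod_i(1+y_iz)=\sum_k\gamma_kz^k/k!$ be a nonconstant polynomial with $y_i>0$. Put $p_j=\sum_iy_i^j$ and $Y=\max_iy_i$. Let $K\ge1$ be an integer such that
\[
K\le\eta\,p_1/Y\qquad\text{and}\qquad K^2p_2/p_1^2\ge500 .
\]
Then $(\Lop^n\gamma)_k>0$ for $0\le n\le k\le K$, and $K$ is safe for $\gamma$.
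\end{lemma}

\begin{proof}
Rescale $z$ so that $p_1=1$, and put $u=p_2$. Then $u\le Y\le\eta/K$ and $p_j\le uY^{j-2}$ for $j\ge2$. Let
\[
\psi(z)=e^{-z}\prod_i(1+y_iz)=\exp\Bigl(\sum_{j\ge2}(-1)^{j-1}p_j\frac{z^j}j\Bigr)=\sum_{j\ge0}\psi_jz^j,
\]
and define polynomials $G_k$ by $e^z\psi(tz)=\sum_kG_k(t)z^k/k!$. Then $G_0=1$ and $G_k(1)=\gamma_k$. With $k^{\underline j}=k(k-1)\cdots(k-j+1)$, we have
\begin{equation}\label{eq:G}
G_k(t)=\sum_j\psi_j\,k^{\underline j}\,t^j,\qquad
G_{k+1}=G_k+\sum_{j=1}^k(-1)^jp_{j+1}t^{j+1}k^{\underline j}\,G_{k-j},
\end{equation}
the second formula by logarithmic differentiation in $z$.

Let $|t|\le\tau=10^9$ and $k<2K$. If $|G_{i+1}/G_i-1|\le\frac12$ for all $i<k$, then $|G_{k-j}|\le2^j|G_k|$, and so
\[
\Bigl|\frac{G_{k+1}}{G_k}-1\Bigr|\le\sum_{j\ge1}uY^{j-1}\tau^{j+1}(4K)^j\le8K\tau^2u\le8\eta\tau^2<\frac12 .
\]
By induction this holds for all $k<2K$. Thus, for $0\le k\le2K$, the function $\log G_k$ is analytic in $|t|\le\tau$ and bounded there by $32K^2\tau^2u$.

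The first formula in \eqref{eq:G} shows that $\log G_k(t)=\sum_{j\ge2}P_j(k)t^j$, where $P_j$ is a polynomial of degree at most $j$ and $P_2(k)=-\frac12uk(k-1)$. Cauchy's estimate gives $|P_j(k)|\le32K^2u\,\tau^{2-j}$ for $k=0,\dots,2K$. By Lemma~\ref{lem:polynorm}, the sequence $E_k=\sum_{j\ge3}P_j(k)$ satisfies
\[
\|E\|_{2K}\le32K^2u\sum_{j\ge3}100^j\tau^{2-j}\le\tfrac18uK^2 .
\]
Since $\log\gamma_k=P_2(k)+E_k$, Lemma~\ref{lem:gauss} applies on $\{0,\dots,2K\}$.
\end{proof}

\subsection{Random sets of zeros}\label{sec:random}
To apply Lemma~\ref{lem:initial} to high derivatives, we need quantities that can be followed from one index to the next. Let
\begin{equation}\label{eq:poly}
\varphi(z)=\prod_{i=1}^N(z+c_i)=\sum_{k=\mu}^Na_kz^k,\qquad c_i\ge0,\qquad \gamma_k=k!\,a_k,
\end{equation}
where exactly $\mu$ of the $c_i$ vanish. Both $a$ and $\gamma$ are extended by zeros to $\mathbb Z$. For $\mu\le k\le N$, let $B$ be a random subset of $\{1,\dots,N\}$ of size $N-k$, chosen with probability $a_k^{-1}\prod_{i\in B}c_i$. Put
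\[
\pi_i(k)=\Pr(i\notin B),\qquad S_k=\sum_i\pi_i(k)^2,\qquad V_k=\sum_i\pi_i(k)\bigl(1-\pi_i(k)\bigr).
\]
Then $\sum_i\pi_i(k)=k=S_k+V_k$. Also $S_k\ge\mu$ and $V_\mu=V_N=0$. For $\mu<k\le N$ put $r_k=a_{k-1}/a_k$.

\begin{lemma}\label{lem:random}
Let $\mu\le k\le N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k>\mu$, then $\pi_i(k-1)\le\dfrac{r_k}{r_k+c_i}\le\pi_i(k)$ for all $i$, and $|V_k-V_{k-1}|\le1$.
\item $\dfrac1{V_k+1}\le1-t_k(a)\le\dfrac{10}{V_k}$. If $k\ge1$, then $1-t_k(\gamma)\ge\dfrac{S_k}{k(V_k+1)}$.
\item $2^{-48V_k}a_k^r\le W_r(a)_k\le a_k^r$ for $1\le r\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\varphi=(z+c_i)\sum_lb_lz^l$, so that $a_k=b_{k-1}+c_ib_k$ and $\pi_i(k)=b_{k-1}/a_k$. The number
\[
\frac{r_k}{r_k+c_i}=\frac{b_{k-2}+c_ib_{k-1}}{a_{k-1}+c_ia_k}
\]
is a weighted mean of $\pi_i(k-1)$ and $\pi_i(k)$. These are in the stated order because $b_{k-1}a_{k-1}-b_{k-2}a_k=c_i(b_{k-1}^2-b_{k-2}b_k)\ge0$. It follows that $\sum_i|\pi_i(k)-\pi_i(k-1)|=1$, which gives $|V_k-V_{k-1}|\le1$.

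(ii) Let $B_1,B_2$ be independent copies of $B$ and let $J=|B_1\setminus B_2|$, so that $\E J=V_k$. Fix the union and the intersection. There are then $\binom{2J}J$ pairs of sets of sizes $(N-k,N-k)$ and $\binom{2J}{J-1}$ pairs of sizes $(N-k+1,N-k-1)$, all of the same weight. This count, which also underlies \cite[\S2]{Br}, gives
\[
1-t_k(a)=\E\frac1{J+1}.
\]
Jensen's inequality proves the first lower bound. The second follows from it, since $t_k(\gamma)=(1+1/k)\,t_k(a)$.

For $i\ne j$ the events $i\in B$ and $j\in B$ have nonpositive covariance; this follows from the log-concavity of the coefficients of $\varphi/((z+c_i)(z+c_j))$. Hence the same is true of the events $i\in B_1\cap B_2$ and $j\in B_1\cap B_2$. With $q_i=1-\pi_i(k)$ we get $\operatorname{Var}J\le\sum_iq_i^2(1-q_i^2)\le2V_k$. Chebyshev's inequality gives $\Pr(J\le V_k/2)\le8/V_k$, and the upper bound follows.

(iii) Let $B_1,\dots,B_r$ be independent copies of $B$, each written as an increasing column. By the dual Jacobi--Trudi identity \cite[\S7.16]{St}, $W_r(a)_k$ is the Schur polynomial in $c_1,\dots,c_N$ of the rectangle with $r$ columns and $N-k$ rows. So $W_r(a)_k/a_k^r$ is the probability that these columns form a semistandard tableau, and it is at most $1$.

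Condition on the multiset union of the columns, and let $J=N-k-|B_1\cap\dots\cap B_r|$. At most $rJ$ elements lie in some column but not in all. Hence there are at most $2^{r^2J}$ possible tuples of columns, and they are equally likely. One of them is a tableau: fill the rectangle row by row with the sorted multiset, in which no element occurs more than $r$ times. Since $\E J=\sum_i(q_i-q_i^r)\le(r-1)V_k$, Jensen's inequality bounds the probability below by $2^{-r^2(r-1)V_k}$.
\end{proof}

The first step of the next proof is a case of the bounds of Marcus, Spielman and Srivastava \cite{MSS} for the largest zero of a derivative. We derive it by the extremal argument of Hoeffding \cite{Ho}.

\begin{lemma}\label{lem:gap}
For $\mu<k\le N$, every zero of $\varphi^{(k-1)}$ is at most $-r_kV_k/(4k)$.
\end{lemma}

\begin{proof}
Put $\xi=r_k/2$ and $P=\sum_i1/(\xi+c_i)$. We claim that $\varphi^{(j)}(\xi-k/P)\ge0$ for all $j\ge k-1$. It suffices to show that
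\[
F(w)=\frac{d^j}{dz^j}\prod_{i=1}^N(1+w_iz)\Big|_{z=-k/P}
\]
is nonnegative on the simplex $w_i\ge0$, $\sum w_i=P$. Choose a minimizer with the fewest nonzero coordinates. If only $w_1,w_2$ vary and their sum is fixed, $F$ is an affine function of $w_1w_2$. If $w_1,w_2$ were distinct and nonzero, minimality would force this function to be constant, and we could make one of them vanish. So, by symmetry, all nonzero coordinates are equal. If there are $l$ of them, the minimum is the $j$th derivative of $(1+Pz/l)^l$ at $-k/P$. This is zero for $l<j$ and positive for $l=j$. For $l>j$ it is nonnegative because $l\ge k$. The claim follows.

By Taylor's formula, $\varphi^{(k-1)}$ has no zero greater than $\xi-k/P$. By Lemma~\ref{lem:random}(i), with $\pi_i=\pi_i(k)$,
\[
\xi P=\sum_i\frac{r_k}{r_k+2c_i}\le\sum_i\frac{\pi_i}{2-\pi_i}\le\sum_i\Bigl(\pi_i-\frac{\pi_i(1-\pi_i)}2\Bigr)=k-\frac{V_k}2 .
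\]
Therefore $k/P-\xi\ge\xi V_k/(2k)=r_kV_k/(4k)$.
\end{proof}

\subsection{The dichotomy}

\begin{proposition}\label{prop:key}
There is an absolute constant $S_*\ge10^{47}$ such that, for every polynomial \eqref{eq:poly}, each index $k\in[\mu,N]$ with $S_k\ge S_*$ is safe for $\gamma$.
\end{proposition}

\begin{proof}
Write $S=S_k$, $V=V_k$ and $V_*=10^{47}$. The constant $S_*\ge V_*$ will be fixed in the second case.

\emph{Case 1: $V\ge V_*$.} Put $K=\lfloor\eta V/8\rfloor\ge\eta V/16$ and $m=k-K$. Lemma~\ref{lem:random}(i) gives $V\le\min(k-\mu,N-k)$, so $\mu\le m$ and $k<N$. It also gives $V/2\le V_l\le2V-1$ for $m<l\le k$. By Lemma~\ref{lem:random}(ii),
\[
\frac{r_{m+1}}{r_{k+1}}=\prod_{l=m+1}^kt_l(a)\ge\Bigl(1-\frac{20}V\Bigr)^K\ge\frac12 .
\]
Hence
\[
\pi_i(m+1)\ge\frac{r_{m+1}}{r_{m+1}+c_i}\ge\frac12\cdot\frac{r_{k+1}}{r_{k+1}+c_i}\ge\frac12\pi_i(k),
\]
and so $S_{m+1}\ge S/4$.

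Write $\varphi^{(m)}(z)=\gamma_m\prod_i(1+y_iz)$ and use the notation of Lemma~\ref{lem:initial}. Then $p_1=(m+1)/r_{m+1}$ and $p_2/p_1^2=1-t_{m+1}(\gamma)$. Lemma~\ref{lem:gap} gives $p_1/Y\ge V_{m+1}/4\ge V/8$, so $K\le\eta p_1/Y$. By Lemma~\ref{lem:random}(ii) and $m+1\le k=S+V$,
\[
\frac{K^2p_2}{p_1^2}\ge\frac{\eta^2V^2}{256}\cdot\frac{S/4}{2V(S+V)}\ge\frac{\eta^2\min(S,V)}{4096}\ge500 .
\]
Lemma~\ref{lem:initial} now shows that $k=m+K$ is safe.

\emph{Case 2: $V<V_*$.} We first study the iterates of $a$. By Lemma~\ref{lem:branden}, each of them is the coefficient sequence of a polynomial of the form \eqref{eq:poly}, with the same support $[\mu,N]$. Let $b$ be such a sequence, let $l\in[\mu,N]$, and suppose that $t_l(b)\le1-\varepsilon$ with $\varepsilon>0$. Put $\kappa=2^{-480/\varepsilon}$. Parts (ii) and (iii) of Lemma~\ref{lem:random}, applied to $b$, give $\kappa\le W_r(b)_l/b_l^r\le1$ for $r\le4$. By \eqref{eq:DJ} and $\Lop W_3=W_2W_4$, with every $W_r$ evaluated at $l$,
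\[
t_l(\Lop b)=1-\frac{b_lW_3}{W_2^2}\le1-\kappa,\qquad
t_l(\Lop^2b)=t_l(b)\Bigl(1-\frac{W_2W_4}{W_3^2}\Bigr)\le(1-\kappa^2)\,t_l(b).
\]
In particular $\Lop^2b$ satisfies the same hypothesis as $b$. Hence, for all $n\ge0$,
\begin{equation}\label{eq:decay}
t_l(\Lop^{2n}b)\le(1-\kappa^2)^n(1-\varepsilon),\qquad t_l(\Lop^{2n+1}b)\le1-\kappa .
\end{equation}

By Lemma~\ref{lem:random}(ii) we may apply \eqref{eq:decay} with $b=a$, $l=k$ and $\varepsilon=1/(V_*+1)$. This gives an absolute constant $\nu$ with $t_k(\Lop^\nu a)\le\frac14$. By Lemma~\ref{lem:random}(i) we may also apply it for $|l-k|\le\nu$ with $\varepsilon=1/(V_*+\nu+1)$. This gives an absolute constant $\theta\in(0,\frac1{12})$ with
\[
0\le t_l(\Lop^na)\le1-2\theta\qquad(n\ge0,\ |l-k|\le\nu).
\]
For $l\notin[\mu,N]$ these ratios are $0$, so the bound holds there too.

The rational function of $(t_{k-1},t_k,t_{k+1})$ in \eqref{eq:ratio} is nonnegative on $[0,1-\theta]^3$. Let $C\ge1$ be a Lipschitz constant for it on this cube, in the maximum norm. Fix $S_*\ge\max(V_*,\ \nu+C^\nu/\theta)$. Since $k\ge S\ge S_*$ and $t_l(\gamma)=(1+1/l)\,t_l(a)$, induction on $n$ using \eqref{eq:ratio} gives
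\[
|t_l(\Lop^n\gamma)-t_l(\Lop^na)|\le\frac{C^n}{k-\nu}\le\theta\qquad(0\le n\le\nu,\ |l-k|\le\nu-n).
\]
At each step the ratios of $\Lop^n\gamma$ in this range lie in $[0,1-\theta]$. Thus $\Lop^{n+1}\gamma$ is positive at those indices of the range which lie in $[\mu,N]$, and the ratios needed at the next step are defined. We conclude that $(\Lop^n\gamma)_k>0$ for $n\le\nu$ and that $t_k(\Lop^\nu\gamma)\le\frac14+\theta<\frac13$. So $k$ is safe.
\end{proof}

\subsection{Functions with few zeros}
If $\varphi$ has few zeros, Proposition~\ref{prop:key} need not apply. In that case we let the operator $\Lop$ create zeros first.

\begin{lemma}\label{lem:product}
Let $b_s=Ce^{\sigma s}\prod_i(1+\zeta_is)$ for $s\in\mathbb Z$, where $C>0$, $\sigma\in\mathbb R$, and the nonzero complex numbers $\zeta_i$ form a summable family invariant under conjugation. Suppose that
\[
|\zeta_i|\le Y\le\tfrac1{150},\qquad|\arg\zeta_i|\le\tfrac\pi6,\qquad\sum_i|\zeta_i|^2\ge10^8Y^2 .
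\]
Then $0$ is safe for $b$.
\end{lemma}

\begin{proof}
Put $u=\sum\zeta_i^2\ge\frac12\sum|\zeta_i|^2$ and $K=\lfloor1/(150Y)\rfloor\ge1/(300Y)$. Then $uK^2\ge500$. On $\{-K,\dots,K\}$ we have $\|s\|_{2K}=3K$. So the sum $E$ of the terms of degree at least three in the expansion of $\log b_s$ satisfies
\[
\|E\|_{2K}\le\sum_{j\ge3}\frac{2uY^{j-2}(3K)^j}3=6uK^2\frac{3KY}{1-3KY}\le\frac6{49}uK^2 .
\]
Now apply Lemma~\ref{lem:gauss}.
\end{proof}

\begin{lemma}\label{lem:few}
Let $q(x,k)$ be a real polynomial whose homogeneous part of highest degree is $c(x+k)^N$ with $c>0$, and let $\Lop$ act on $k$. There is an integer $m\ge0$ such that $\Lop^nq(x,k)\ge0$ for all $n\ge0$, all $x\ge0$ and all integers $k\ge n+m$.
\end{lemma}

\begin{proof}
If $N\le1$, then $\Lop q$ is a nonnegative constant and $\Lop^2q=0$, so the claim is clear. Let $N\ge2$. By Taylor's formula, the highest homogeneous part of $\Lop q$ is $Nc^2(x+k)^{2N-2}$. Hence that of $\Lop^nq$ is a positive multiple of $(x+k)^{N_n}$, where $N_n=2^n(N-2)+2$.

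Fix $n_0\ge1$. Let $n\le n_0$ and $x\ge0$, and let $\omega$ be a complex zero of $\Lop^nq(x,\cdot)$. Then
\[
|\omega+x|^{N_n}\le C\bigl(1+x+|\omega+x|\bigr)^{N_n-1}
\]
with $C$ independent of $x$. So $|\omega+x|$ is either less than $(1+x)/2$ or bounded by a constant. Thus there is $m\ge300$, depending only on $q$ and $n_0$, such that
\begin{equation}\label{eq:zeros}
|(k-\omega)-(k+x)|\le\tfrac12(k+x)\qquad(k\ge m).
\end{equation}
In particular $\Lop^nq(x,k)>0$ for $n\le n_0$ and $k\ge m$.

If $N=2$, we use the identity $\Lop\bigl((k+\alpha)^2+\beta\bigr)=2\bigl((k+\alpha)^2-\beta-\frac12\bigr)$. It shows that every iterate is a positive multiple of $q$ or of $\Lop q$, so $n_0=1$ suffices.

If $N\ge3$, choose $n_0$ with $N_{n_0}\ge10^9$, and let $k\ge m$. Consider the numbers $\zeta=1/(k-\omega)$, where $\omega$ runs over the zeros of $\Lop^{n_0}q(x,\cdot)$. By \eqref{eq:zeros} they satisfy $|\arg\zeta|\le\pi/6$ and $Y/3\le|\zeta|\le Y$ with $Y=2/(k+x)$. By Lemma~\ref{lem:product}, $k$ is safe for $\Lop^{n_0}q(x,\cdot)$. Lemma~\ref{lem:patch} finishes the proof.
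\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d=\lceil64S_*/\eta^2\rceil$. In (b) and (c) we may assume that $\varphi$ is a polynomial of the form \eqref{eq:poly}. Indeed, truncate the product in \eqref{eq:LP} and replace $e^{\sigma z}$ by $(1+\sigma z/j)^j$. The hypotheses hold for all sufficiently late approximants, and each inequality passes to the limit.

(b) By continuity we may assume $x>0$. We apply the notation of Section~\ref{sec:random} to $\varphi(x+z)$, whose zeros are $-(x+c_i)$. Thus $\gamma_k=\varphi^{(k)}(x)$.

Suppose first that $x\ge R$, and put $y_i=1/(x+c_i)$. Then $Y\le1/x$, and at least $d$ of the $y_i$ are at least $1/(2x)$. Therefore
\[
p_1/Y\ge p_2/Y^2\ge d/4 .
\]
The integer $K=\lfloor\eta p_1/Y\rfloor\ge\eta p_1/(2Y)$ satisfies $K^2p_2/p_1^2\ge\eta^2d/16\ge500$. By Lemma~\ref{lem:initial}, $(\Lop^n\gamma)_k>0$ for $n\le k\le K$. For $K<k\le N$, the log-concavity of $\gamma$ gives
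\[
r_k=\frac{k\gamma_{k-1}}{\gamma_k}\ge\frac k{p_1}\ge\frac\eta{2Y}.
\]
By Lemma~\ref{lem:random}(i), $\pi_i(k)\ge r_ky_i/(1+r_ky_i)\ge\eta y_i/(4Y)$. Hence $S_k\ge\eta^2d/64\ge S_*$, and $k$ is safe by Proposition~\ref{prop:key}. Indices $k>N$ are safe as well. Lemma~\ref{lem:patch} with $m=0$ gives the assertion.

Now suppose that $x<R$. Put $M=R\varphi'(R)/\varphi(R)=\sum_iR/(R+c_i)$ and $m=\lfloor M\rfloor+1$. For $m<k\le N$, Lemma~\ref{lem:random}(i) gives
\[
M<k-1=\sum_i\pi_i(k-1)\le\sum_i\frac{r_k}{r_k+x+c_i},
\]
so $r_k>R$. Then $\pi_i(k)\ge\frac13$ whenever $c_i\le R$, and $S_k\ge d/9\ge S_*$. Thus every $k>m$ is safe. Since $\gamma_m\ge0$, Lemma~\ref{lem:patch} gives $(\Lop^n\gamma)_k\ge0$ for $k-n\ge m$, that is, for $k-n>M$.

(c) For $x>0$, apply (b) with $R=x$. For $x=0$ we have $S_k\ge\mu\ge S_*$ throughout $[\mu,N]$. So every integer is safe for $\gamma$, and Lemma~\ref{lem:patch} with $m=-\infty$ shows that $\gamma$ is infinitely log-concave.

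(a) If $\varphi$ has at least $d$ zeros, this follows from (b). Otherwise $\varphi(z)=e^{\sigma z}P(z)$, where $P$ is a polynomial of some degree $N$. If $\sigma=0$, take $m=N+1$. If $\sigma>0$, rescale $z$ so that $\sigma=1$. Then
\[
\varphi^{(k)}(x)=e^xq(x,k),\qquad q(x,k)=\sum_{j=0}^N\binom kjP^{(j)}(x).
\]
The highest homogeneous part of $q$ is a positive multiple of $(x+k)^N$, so Lemma~\ref{lem:few} applies.
\end{proof}

\section{The inequality of order three}\label{sec:three}

We have $T_k^{(3)}(\varphi;x)=T_3^{(3)}(\varphi^{(k-3)}(x+\cdot\,);0)$. By approximation it therefore suffices to prove $(\Lop^3\gamma)_3\ge0$ when
\[
\varphi(z)=\prod_{i=1}^N(1+y_iz),\qquad y_1\ge y_2\ge\dots\ge y_N\ge0,\qquad N\ge6 .
\]
Here $\gamma_k=k!\,e_k$, where $e_k$ is the elementary symmetric polynomial in the $y_i$. We write $m_\lambda$ for the monomial symmetric polynomials. In this section $W_r$ stands for the number $W_r(\gamma)_3$. The determinant $W_4$ can be negative, so \eqref{eq:DJ} requires us to compare it with $W_3$. We do this through the nonsymmetric quantity
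\[
Z=y_1^2y_2^2\sum_{i\ge3}y_i^2 .
\]

\subsection{Two expansions}

\begin{lemma}\label{lem:expand}
We have
\begin{align*}
W_3/24&=9m_{333}+3m_{3321}+2m_{33111}+6m_{3222}+m_{32211}+12m_{22221}+3m_{222111},\\
W_4/144&=9m_{444}-2m_{4422}+8m_{4332}+6m_{42222}-24m_{3333}+8m_{33222}+60m_{222222}.
\end{align*}
\end{lemma}

\begin{proof}
Reversing the order of the rows gives $W_3=-\det(\gamma_{i+j+1})_{i,j=0}^2$ and $W_4=\det(\gamma_{i+j})_{i,j=0}^3$. The polynomial $W_r$ is homogeneous of degree $3r$ and has degree at most $r$ in each variable.

Multiplying a function by $e^{\sigma z}$ replaces the Hankel matrix $H$ of its derivatives at $0$ by $AHA^{\mathsf T}$, where $A=(\binom ij\sigma^{i-j})$ is unitriangular. So $W_4$ is unchanged. Since $(e^{\sigma z}\varphi)'=e^{\sigma z}(\varphi'+\sigma\varphi)$, the number $W_3$ becomes a polynomial of degree at most $3$ in $\sigma$. Now $1+y_iz\equiv e^{y_iz}$ modulo $y_i^2$. It follows that no monomial of $W_4$ has an exponent equal to $1$, and no monomial of $W_3$ has four such exponents. Hence only the partitions in the statement can occur.

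Expanding the first determinant gives
\[
W_3/24=9e_3^3-24e_4e_3e_2+24e_4^2e_1+20e_5e_2^2-30e_5e_3e_1 .
\]
If $\lambda$ has $n_j$ parts equal to $j$, the coefficient of $m_\lambda$ in $e_he_ie_l$ is the coefficient of $u^hv^iw^l$ in $(uvw)^{n_3}(uv+uw+vw)^{n_2}(u+v+w)^{n_1}$. These numbers are listed in Table~\ref{tab:coeff}, and they give the first formula.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lrrrrrrr@{}}
\toprule
$\lambda$ & $333$ & $3321$ & $33111$ & $3222$ & $32211$ & $22221$ & $222111$\\
\midrule
$e_3^3$ & 1&3&6&6&15&36&93\\
$e_4e_3e_2$ & 0&1&3&3&8&22&60\\
$e_4^2e_1$ & 0&0&0&1&2&9&24\\
$e_5e_2^2$ & 0&0&1&0&2&6&24\\
$e_5e_3e_1$ & 0&0&0&0&1&4&15\\
\bottomrule
\end{tabular}
\caption{Coefficients of $m_\lambda$ in the five products.}
\label{tab:coeff}
\end{table}

The coefficient of $y_1^4$ in $W_4$ is the Hankel determinant of $z\prod_{i\ge2}(1+y_iz)$. Let $p_j=\sum_{i\ge2}y_i^j$. After multiplication by $e^{-p_1z}$, the derivatives $g_0,\dots,g_6$ of this function at $0$ are
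\[
0,\quad1,\quad0,\quad-3p_2,\quad8p_3,\quad15p_2^2-30p_4,\quad144p_5-120p_2p_3 .
\]
The determinant is
\begin{align*}
(g_5-g_3^2)^2-g_4(g_6-2g_3g_4)&=36(p_2^2-5p_4)^2+576\,p_3(p_2p_3-2p_5)\\
&=144\,(9m_{44}-2m_{422}+8m_{332}+6m_{2222}).
\end{align*}
This gives the first four coefficients. For $\varphi=(1+z)^l$ we have $\gamma_{i+j}=l^{\underline i}\,(l-i)^{\underline j}$, so Vandermonde's determinant gives $W_4=12\,l^3(l-1)^2(l-2)$. Thus $W_4/144$ equals $96$, $500$, $1800$ for $l=4,5,6$. These values determine the remaining coefficients $-24$, $8$, $60$ in turn.
\end{proof}

\subsection{Two inequalities}
The \emph{support} of a monomial is the set of variables occurring in it.

\begin{lemma}\label{lem:W3}
$W_3\ge12\gamma_3Z$.
\end{lemma}

\begin{proof}
We must show that $W_3/24\ge3e_3Z$, and we compare the two sides one support at a time. The polynomial $e_3Z$ is a sum of distinct monomials of
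\[
e_3m_{222}=m_{333}+m_{3321}+m_{32211}+m_{222111}.
\]
Apart from $m_{32211}$, each term on the right has coefficient at least $3$ in $W_3/24$. So it remains to consider a support consisting of $\alpha=y_1$, $\beta=y_2$ and three further variables. Let $s$ be the sum of these three, $p$ the sum of their squares, and $q$ the sum of their pairwise products, so that $s^2=p+2q$.

After division by the product of the five variables, the required inequality is
\[
2m_{22}+m_{211}+12m_{1111}\ge3\alpha\beta\bigl((\alpha+\beta)s+p\bigr),
\]
with $m_\lambda$ taken in these five variables. We have
\[
m_{22}\ge\alpha^2\beta^2+(\alpha^2+\beta^2)p,\quad
m_{211}\ge\alpha\beta\bigl((\alpha+\beta)s+p\bigr)+(\alpha^2+\beta^2)q,\quad
m_{1111}\ge\alpha\beta q .
\]
Hence the difference of the two sides is at least
\[
\tfrac12\bigl(2\alpha\beta-(\alpha+\beta)s\bigr)^2+\tfrac32(\alpha-\beta)^2p+10\alpha\beta q\ge0 .\qedhere
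\]
\end{proof}

\begin{lemma}\label{lem:W4}
$W_4\ge-144Z^2$.
\end{lemma}

\begin{proof}
The part of $W_4/144$ with support $y_i,y_j,y_k,y_l$, where $i<j<k<l$, is
\[
(y_iy_jy_ky_l)^2\,\bigl(8m_{211}-24m_{1111}-2m_{22}\bigr),
\]
with $m_\lambda$ taken in these four variables. The inequality of the arithmetic and geometric means gives $m_{211}\ge12m_{1111}$. Also $m_{22}\le y_i^2y_j^2+m_{211}$, because the other five terms of $m_{22}$ are bounded respectively by
\[
y_i^2y_jy_k,\quad y_i^2y_jy_l,\quad y_iy_j^2y_k,\quad y_iy_j^2y_l,\quad y_iy_k^2y_l .
\]
Therefore
\[
W_4/144\ge6m_{42222}-2\sum_{i<j<k<l}y_i^4y_j^4y_k^2y_l^2 .
\]
If $(i,j)\ne(1,2)$, let $h$ be the least index different from $i$ and $j$. Then $h<j$, so $y_i^4y_j^4y_k^2y_l^2\le y_i^4y_h^2y_j^2y_k^2y_l^2$. Different quadruples give different monomials of $m_{42222}$ in this way. So these terms are absorbed by $6m_{42222}$. The terms with $(i,j)=(1,2)$ contribute
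\[
-2y_1^4y_2^4\sum_{3\le k<l}y_k^2y_l^2\ge-Z^2 .\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We have $W_2=\gamma_3^2-\gamma_2\gamma_4\ge0$. By \eqref{eq:DJ} and Lemmas~\ref{lem:W3} and~\ref{lem:W4},
\[
(\Lop^3\gamma)_3=W_2\bigl(W_3^2+\gamma_2\gamma_4W_4\bigr)\ge144\,W_2Z^2(\gamma_3^2-\gamma_2\gamma_4)=(12\,W_2Z)^2\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rising}]
Apply Lemma~\ref{lem:brenti} to the rescaled Jensen polynomials of $\sum a_kt^k/k!$. It shows that $\sum_k\binom Nka_k(z/N)^k(x)_k$ lies in $\LP\cup\{0\}$ as a polynomial in $x$. By dominated convergence these polynomials tend locally uniformly to $g(x)=f(x;z)$, so $g\in\LP$. By Laguerre's theorem, $\sum_kg(x+k)t^k/k!\in\LP$ for every $x\ge0$. The first assertion now follows from Theorem~\ref{thm:three} and the known cases $n\le2$.

Suppose that $g$ has at least $d$ zeros in $[-R,0]$, where $R\ge150$, and let $x\ge R$. Lemma~\ref{lem:product} applies to $b_s=g(x+s)$ with $Y=1/x$, since at least $d$ of the $\zeta_i$ are at least $1/(2x)$. As this holds for every $x\ge R$, Lemma~\ref{lem:patch} shows that $x_0=R$ works. If $a_0=\dots=a_{d-1}=0$, then $(x)_d$ divides $g$, and we can take $R=d$. Finally, if $g$ has fewer than $d$ zeros, then $g(x)=e^{\sigma x}P(x)$ with $P$ a polynomial, and Lemma~\ref{lem:few} applies to $q(x,k)=P(x+k)$.
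\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The following example shows that restrictions like those in Theorem~\ref{thm:main} cannot be avoided.

\begin{example}\label{ex:four}
Let $\Lambda F=F'^2-FF''$. Suppose that $F=xG$ with $G(0)>0$, and write $\log G=\log G(0)+\sum_{j\ge1}(-1)^{j-1}p_jx^j/j$. With $v=-(\log G)''$ we have $\Lambda F=G^2(1+x^2v)$ and $\Lambda^2F=(\Lambda F)^2w$, where
\begin{align*}
w=2v-\bigl(\log(1+x^2v)\bigr)''
&=8p_3x+(6p_2^2-30p_4)x^2+(72p_5-40p_2p_3)x^3\\
&\quad+(90p_2p_4+60p_3^2-10p_2^3-140p_6)x^4+\cdots .
\end{align*}
Thus, if $p_3\ne0$, then $\Lambda^2F$ has the sign of $p_3$ for small $x>0$. If $p_3>0$, then $\Lambda^2F$ has the same form as $F$. Writing $w=8p_3x(1+A_1x+A_2x^2+A_3x^3+\cdots)$, we find that the role of $p_3$ for $\Lambda^2F$ is played by
\[
\tilde p_3=-8p_3+A_1^3-3A_1A_2+3A_3 .
\]
Take $F(x)=x(1+x)(1+x/10)^{100}$, so that $p_j=1+10^{2-j}$. Then $A_1=-63/88$, $A_2=-1.81$ and $A_3=3.9075$, which gives $\tilde p_3<-1.3$. Hence $\Lambda^4F(\xi)<0$ for some small $\xi>0$.

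Now let $\varphi_\sigma(z)=e^{\sigma z}F(z)$. Then $\varphi_\sigma^{(k)}(0)=\sigma^kH(k/\sigma,1/\sigma)$, where
\[
H(t,h)=\sum_j\frac{F^{(j)}(0)}{j!}\,t(t-h)\cdots(t-(j-1)h),\qquad H(t,0)=F(t).
\]
The map $H\mapsto h^{-2}\bigl(H(t,h)^2-H(t-h,h)H(t+h,h)\bigr)$ preserves polynomials in $(t,h)$ and reduces to $\Lambda$ at $h=0$. It follows that
\[
T_k^{(4)}(\varphi_\sigma;0)<0\qquad\text{for $k=\lfloor\xi\sigma\rfloor$ and all large $\sigma$}.
\]
So Theorem~\ref{thm:three} has no analogue of order four, and no single $m$ works in Theorem~\ref{thm:main}(a) for all $\varphi$.

The inequality $\tilde p_3<0$ survives multiplication of $F$ by $(1+x/R)^d$ with a large fixed $R$. The functions $\varphi_\sigma$ then have at least $d$ zeros in $[-R,0]$, and $R\varphi_\sigma'(R)/\varphi_\sigma(R)\sim R\sigma$. Thus the bound on $k-n$ in Theorem~\ref{thm:main}(b) can be lowered at most by an absolute factor.
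\end{example}

The functions in this example have a simple zero at the origin, so the least admissible $d$ in Theorem~\ref{thm:main}(c) is at least $2$. Its exact value remains open. Our bound is large mainly because of Case~2 of Proposition~\ref{prop:key}, where Lemma~\ref{lem:random}(iii) counts only one tableau for each multiset.

Corollary~\ref{cor:rising} concerns the values of $\Lop^nf(x;z)$, whereas the results of \cite{Ka,Zw} for $n=1$ concern its coefficients in $z$. We do not know whether the condition $a_0=\dots=a_{d-1}=0$, for a suitable absolute $d$, makes all these coefficients nonnegative for $x\ge n+d$ when $(a_k)$ is a finite P\'olya frequency sequence.

\subsection*{Use of AI tools}
This paper was written by an AI model. The calculations were carried out without computer algebra, and no proof depends on a machine computation.

\end{document}
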